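\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\sink}{\operatorname{Sink}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\m}{\operatorname{Leb}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\title[Attractors and singular-hyperbolicity by a volume estimate]
{Existence of attractors and singular-hyperbolicity for flows by a volume estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that, for a $C^1$ generic three-dimensional flow with finitely many sinks, Lebesgue almost every orbit converges to one of finitely many hyperbolic or singular-hyperbolic attractors. The main step is to pass from domination of the linear Poincar\'e flow to domination of the tangent flow in the presence of singularities. We do this by an elementary volume estimate, which replaces the theorem of Crovisier and Yang. As a corollary we recover that the accumulation set of infinitely many sinks is generically not dominated.
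\end{abstract}

\maketitle

\section{Introduction}

\noindent
By a theorem of Araujo \cite{A}, if a $C^1$ generic surface diffeomorphism has finitely many sinks, then finitely many hyperbolic attractors attract almost every point. Arbieto, Morales and Santiago \cite{AMS} carried this over to nonsingular three-dimensional flows. The version with singularities, Theorem A below, is due to Arbieto, Rojas and Santiago \cite{ARS}, whose argument adapts the angle estimates of \cite{MPP}. Morales \cite{Mo} later derived it from two long works. One is the extension to singular flows of the theory of Ma\~n\'e \cite{Ma2} and Pujals--Sambarino \cite{PS}, by Crovisier and Yang \cite{CY1}, \cite{CY2}. The other is the study of singular classes by Gan and Yang \cite{GY}.

The proof given here uses the theorems of neither work. The compactified fibered flows, topological hyperbolicity and Markovian boxes of \cite{CY2} are replaced by Lemma \ref{box} and Theorem \ref{key}. No spectral decomposition of the dissipative region is needed. Besides the usual $C^1$ perturbation lemmas and their generic consequences, we quote two results on which the earlier proofs also rest: the theorem of Arroyo and Rodriguez Hertz \cite{ARH} on sets \emph{without} singularities, and the fact \cite{MP} that a Lyapunov stable class \emph{already known} to be singular-hyperbolic is generically an attractor. We now give the definitions and statements.

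Let $M$ be a closed connected Riemannian $3$-manifold, with normalized volume $\m$. A \emph{three-dimensional flow} is a $C^1$ vector field $X$ on $M$, and $X_t$ is its time-$t$ map. A property is \emph{$C^1$ generic} if it holds on a residual set of such fields. A \emph{critical orbit} is a periodic orbit or a singularity. A \emph{sink} is a hyperbolic attracting critical orbit, and $\sink(X)$ is the union of the sinks. The \emph{index} of a hyperbolic singularity is its stable dimension. We write $C(x)$ for the chain recurrence class of $x$, and call a class \emph{nontrivial} if it is not a critical orbit.

The \emph{basin} of a compact invariant set $\Lambda$ is $W^s(\Lambda)=\{x:\omega(x)\subset\Lambda\}$. The set $\Lambda$ is an \emph{attractor} if it is transitive and equals $\bigcap_{t\ge0}X_t(U)$ for some neighborhood $U$. It is \emph{hyperbolic} if $T_\Lambda M$ splits continuously and invariantly as $E^s\oplus\R X\oplus E^u$, with $E^s$ uniformly contracted and $E^u$ uniformly expanded. In particular, sinks are hyperbolic attractors. We call $\Lambda$ \emph{partially hyperbolic} if there are a continuous invariant splitting $T_\Lambda M=E\oplus F$, with $\dim E=1$, and $T>0$ such that
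\[
\|DX_T|E_x\|\le\tfrac12,\qquad
\|DX_T|E_x\|\cdot\|(DX_T|F_x)^{-1}\|\le\tfrac12,\qquad\forall x\in\Lambda .
\]
It is \emph{singular-hyperbolic} if, moreover, its singularities are hyperbolic and the area on $F$ is uniformly exponentially expanded.

\begin{thmA}
For a $C^1$ generic three-dimensional flow, either there are infinitely many sinks, or there are finitely many attractors, each hyperbolic or singular-hyperbolic, the union of whose basins has full Lebesgue measure.
\end{thmA}

The central step makes no assumption on the sinks. Put $\Lambda^*=\Lambda\setminus\Sing(X)$ and $N_x=X(x)^\perp$ for $x\in M^*$. The \emph{linear Poincar\'e flow} $P_t(x):N_x\to N_{X_t(x)}$ is $DX_t(x)$ followed by orthogonal projection. We say that $\Lambda$ is \emph{LPF-dominated}, with constant $T$, if $N$ splits over $\Lambda^*$ into invariant line bundles $N^s\oplus N^u$ such that
\[
\|P_t|N^s_x\|\le\tfrac12\|P_t|N^u_x\|,\qquad\forall x\in\Lambda^*,\ t\ge T.
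\]

\begin{thmB}
For a $C^1$ generic three-dimensional flow, every nontrivial LPF-dominated chain recurrence class containing a singularity of index $2$ is partially hyperbolic.
\end{thmB}

This statement is due to Crovisier and Yang \cite{CY2}; what is new is its proof. Follow an orbit of a $C^2$ flow that starts very near a singularity. Let $a_k$ be the rescaled derivative along $N^s$ at time $k$, and let $A_k=a_0+\dots+a_k$. At suitable times $k$, the orbit is surrounded by a set of volume at least a constant times $a_k/A_k$ on which backward iteration has bounded distortion. Two such sets with distant times can meet only if the orbit comes back near a singularity, where $N^s$ is contracted so strongly that these overlaps are negligible. As $M$ has finite volume, the sum of the remaining terms $a_k/A_k$ is bounded, and this bounds $A_k$.

The distortion argument goes back to Schwartz \cite{Sc}, and bounding sums of lengths by disjointness is the idea behind \cite{Ma2} and \cite{PS}. The rescaling is Liao's (see \cite{GY}), and the use of dissipation follows \cite{A} and \cite{AMS}.

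We also recover Theorem B of \cite{ARS}, without assuming orientability. This corollary, unlike Theorems A and B, uses a theorem of \cite{GY}.

\begin{corollary}
If a $C^1$ generic three-dimensional flow $X$ has infinitely many sinks, then $\cl(\sink(X))\setminus\sink(X)$ is not LPF-dominated.
\end{corollary}

\begin{proof}
Otherwise a Hausdorff limit $L$ of distinct sinks is LPF-dominated. If $L$ has no singularities, then it is hyperbolic by (G4) below, and it is not a sink, so sinks cannot accumulate on it. If $L$ contains a singularity, then it is a nontrivial class by $(*)$ below. By Theorem B, for $X$ or $-X$, its tangent flow has a dominated splitting. Generically such a class is an attractor or a repeller \cite[Theorem C]{GY}, so again sinks cannot accumulate on it.
\end{proof}

\section{Proof of theorems A and B}

\noindent
Measures are invariant probabilities. An ergodic measure is \emph{regular} if it is not carried by a singularity. It then has two Lyapunov exponents $\chi^s\le\chi^u$ for $P_t$, and its exponents for the tangent flow are $\chi^s,0,\chi^u$. The \emph{mean divergence} of a measure is the integral of the divergence. Periodic orbits are identified with their measures. We quote the following results.

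\begin{enumerate}
\item[(T1)] \cite[Theorem B]{ARH}. For a $C^2$ flow, an LPF-dominated compact invariant set without singularities, whose periodic orbits are all hyperbolic saddles, is the union of a hyperbolic set and finitely many normally hyperbolic irrational tori.

\item[(T2)] Connecting lemma \cite{H}, \cite{WX}. Given a noncritical point $z$ and a neighborhood $\mathcal U$ of $X$, there is $T>0$ such that every neighborhood $\Delta$ of $X_{[0,T]}(z)$ contains a neighborhood $B$ of $z$ with the following property. If $p,q\notin\Delta$, and the positive orbit of $p$ and the negative orbit of $q$ meet $B$, then $q$ is on the positive orbit of $p$ for some $Y\in\mathcal U$ equal to $X$ outside $\Delta$.

\item[(T3)] Ergodic closing lemma \cite{Ma1}, \cite{W}. A regular nonperiodic ergodic measure of $X$ is the weak$^*$ limit of periodic orbits of flows $Y^n\to X$, with periods tending to infinity.

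\item[(T4)] Franks' lemma and the domination dichotomy \cite{BGV}. Given a neighborhood $\mathcal U$ of $X$, there are $\epsilon,T>0$ such that the following holds for every periodic orbit $\gamma$, of period at least $T$, of a flow $Y$ close enough to $X$. If $\chi^u(\gamma)<\epsilon$, or if $\gamma$ has mean divergence at most $\epsilon$ and is not LPF-dominated with constant $T$, then $\gamma$ is a sink of some flow in $\mathcal U$ equal to $Y$ on $\gamma$.
\end{enumerate}

From now on, \emph{generic} means that both $X$ and $-X$ have the following $C^1$ generic properties.

\begin{enumerate}
\item[(G1)] The flow is Kupka--Smale.
\item[(G2)] The class of a periodic saddle is its homoclinic class (\cite{BC}; see \cite[Proposition 2.1]{CY3}).
\item[(G3)] If $\sigma$ has index $2$ and $C(\sigma)$ is nontrivial, then $C(\sigma)$ is Lyapunov stable and is the closure of each branch of $W^u(\sigma)$ (\cite[Lemma 2.12]{BGY}, \cite[Proposition 2.1]{CY3}).
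\item[(G4)] An LPF-dominated chain transitive set without singularities is hyperbolic. This is the generic form of (T1), see \cite[Lemma 3.1]{BGY}.
\item[(G5)] A nontrivial class $C(\sigma)$ that is singular-hyperbolic and Lyapunov stable is an attractor (\cite[Theorem D]{MP}; in this form, \cite[Theorem A]{CY3}).
\item[(G6)] The flow is a continuity point of the following functions of $Y$:
\begin{enumerate}
\item[(a)] the number of periodic sinks;
\item[(b)] the closure of $\{\R Y(x):x\in W^u(\sigma_Y)^*\}$ in the projective tangent bundle;
\item[(c)] the indicator of the condition that $C(\sigma_Y)$ is partially hyperbolic;
\item[(d)] the volume of $S_Y(U)=\{x:Y_t(x)\in U,\ \forall t\ge0\}$.
\end{enumerate}
\end{enumerate}

In (G6), $\sigma_Y$ is the continuation of a singularity, and $U$ is a finite union of closed balls from a fixed countable basis. Function (d) is upper semicontinuous and the others are lower semicontinuous; for (c), recall that $C(\sigma_Y)$ varies upper semicontinuously. Countably many such functions suffice, so (G6) follows from Baire's theorem.

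We record one consequence.

\begin{enumerate}
\item[$(*)$] Let $X$ be generic, and let $L$ be a Hausdorff limit of periodic orbits of flows $Y^n\to X$, with periods tending to infinity. Then $L$ is chain transitive and lies in a nontrivial class. If $L$ contains a singularity $\sigma$, then $L=C(\sigma)$.
\end{enumerate}

Indeed, limits of periodic orbits are chain transitive, and $L$ is not a critical orbit because these are hyperbolic. If $\sigma\in L$, then $\sigma$ is a saddle and $L$ contains a branch of its one-dimensional invariant manifold, so (G3) applies to $X$ or $-X$.

\medskip

We first describe the flow near the singularities. As in \cite{LGW}, $P_t$ extends continuously to the compact space of tangent lines $\ell\subset T_xM$, as the action of $DX_t$ on $T_xM/\ell$. Let $\widetilde\Lambda$ be the closure of $\{\R X(x):x\in\Lambda^*\}$. An LPF-dominated splitting over $\Lambda^*$ extends to $\widetilde\Lambda$. It is unique and continuous, and the angle between its bundles is bounded below.

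If a singularity $\sigma$ has real eigenvalues
\begin{equation}\label{eig}
\lambda_1<\lambda_2<0<\lambda_3,
\end{equation}
we denote by $e_1,e_2,e_3$ the eigenvectors, by $E^{cu}_\sigma$ the span of $e_2,e_3$, and by $W^{ss}(\sigma)$ the strong stable curve, tangent to $e_1$. We call a compact invariant set $\Lambda$ \emph{admissible} if it is LPF-dominated and each singularity $\sigma\in\Lambda$ satisfies \eqref{eig} and $W^{ss}(\sigma)\cap\Lambda=\{\sigma\}$.

\begin{lemma}\label{cone}
Let $\sigma$ be a singularity of $X$ satisfying \eqref{eig}. Suppose that $Y^n\to X$, $w_n\to\sigma$ and $Y^n(w_n)/|Y^n(w_n)|\to u\notin E^{cu}_\sigma$. Then the negative $Y^n$-orbits of $w_n$ accumulate on every point of one branch of $W^{ss}(\sigma)$, namely the branch along which $X$ points to the same side of $E^{cu}_\sigma$ as $u$.
\end{lemma}

\begin{proof}
Use coordinates in which $DX(\sigma)$ is diagonal, and take a half-cone $\{\pm v_1\ge\theta|v|\}$, $\theta>0$, with $u$ in its interior. In a small ball $B$ around $\sigma$ and for large $n$, the backward linearized flow of $Y^n$ preserves this half-cone and expands $|v_1|$ on it at a rate close to $|\lambda_1|$. The field $Y^n$ along an orbit is a bounded solution of the linearized equation. Hence the negative orbit of $w_n$ reaches $\partial B$, at a first point $z_n$ and after a time tending to infinity.

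A limit $z$ of the points $z_n$ has its positive $X$-orbit in $B$, with $X$ in the half-cone along it. This orbit tends to $\sigma$ at a rate close to $\lambda_1$, so it lies in the stated branch. The other points of the branch are reached by flowing $z$.
\end{proof}

\begin{lemma}\label{robust}
Let $\Lambda$ be admissible for $X$, and put $\widehat\Lambda=\widetilde\Lambda\cup\bigcup_{\sigma\in\Lambda}\PP(E^{cu}_\sigma)$.
\begin{enumerate}
\item[(a)] The dominated splitting extends to $\widehat\Lambda$. Each line $\ell\in\widehat\Lambda$ over a singularity $\sigma$ lies in $E^{cu}_\sigma$; there $N^s_\ell$ is spanned by $e_1$, and $N^u_\ell=E^{cu}_\sigma/\ell$.
\item[(b)] If $Y$ is close to $X$, every compact $Y$-invariant set in a small neighborhood of $\Lambda$ is admissible for $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eig}, the splitting in (a) is dominated over $\PP(E^{cu}_\sigma)$. By uniqueness it agrees with the splitting over $\widetilde\Lambda$ where both are defined.

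Let $\Lambda_n$ be invariant for $Y^n\to X$, with $\limsup\Lambda_n\subset\Lambda$. Since $W^{ss}(\sigma)\cap\Lambda=\{\sigma\}$, Lemma \ref{cone} gives $\limsup\widetilde\Lambda_n\subset\widehat\Lambda$, with all limit lines over $\sigma$ in $E^{cu}_\sigma$. The case $Y^n=X$, $\Lambda_n=\Lambda$ completes (a).

Domination of a continuous cocycle over a compact set persists nearby, so $\Lambda_n$ is LPF-dominated for large $n$. Finally, \eqref{eig} is an open condition, and a compact fundamental domain of $W^{ss}(\sigma)^*$ varies continuously and is disjoint from $\Lambda$. This proves (b).
\end{proof}

The next two results are the heart of the paper. In them, $Y$ is a $C^2$ flow and $\Lambda$ is admissible for $Y$. Define the rescaled linear Poincar\'e flow
\[
Q_t(x)=\frac{|Y(x)|}{|Y(Y_t(x))|}\,P_t(x).
\]
It extends continuously to lines as $P_t(\ell)/\|DY_t|\ell\|$. Over a singularity, Lemma \ref{robust} gives $\|Q_t|N^s\|=O(e^{(\lambda_1-\lambda_2)t})$. After multiplying $Y$ by a large constant, we may therefore assume:
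\begin{enumerate}
\item[(i)] $\|Q_1|N^s\|\le\frac14\|Q_1|N^u\|$ on $\Lambda^*$;
\item[(ii)] $\|Q_1|N^s\|\le\frac14$ on $\Lambda^*\cap V$, for a neighborhood $V$ of $\Lambda\cap\Sing(Y)$;
\item[(iii)] $e^{\lambda_3}>2$ at every singularity in $\Lambda$.
\end{enumerate}

For $x\in\Lambda^*$ and $j\ge0$ we write
\[
x_j=Y_j(x),\qquad a_j=\|Q_j|N^s_x\|,\qquad b_j=\|Q_j|N^u_x\|,\qquad A_j=a_0+\dots+a_j .
\]
Call $k\ge1$ a \emph{record} if $2^ka_k\ge2^ja_j$ for all $0\le j\le k$. By (i) and (ii), a record satisfies
\begin{equation}\label{rec}
b_j/b_k\le4^{-(k-j)}a_j/a_k\le2^{-(k-j)}\quad(0\le j\le k),\qquad x_{k-1}\notin V .
\end{equation}
In particular, $|Y(x_k)|$ is bounded below at records. If $j$ is the last record up to time $i$, or $j=0$ when there is none, then $a_i\le2^{-(i-j)}a_j$. Thus
\begin{equation}\label{sumrec}
A_n\le2\Big(1+\sum_{\text{records }k\le n}a_k\Big).
\end{equation}

\begin{lemma}\label{box}
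There are $c>0$ and $H\ge2$ with the following property. For every $x\in\Lambda^*$ and every record $k$, there is an open set $B_k\subset M^*$ with $\m(B_k)\ge c\,a_k/A_k$ such that, for all $w\in B_k$ and $0\le i\le k$,
\begin{equation}\label{dist}
H^{-1}\le\frac{|Y(Y_{-i}(w))|}{|Y(x_{k-i})|}\le H,\qquad
H^{-1}\le\frac{\|Q_{-i}(w)\|}{a_{k-i}/a_k}\le H .
\end{equation}
\end{lemma}

\begin{proof}
Choose unit vectors $n^s_0\in N^s_x$ and $n^u_0\in N^u_x$, and let $n^s_j,n^u_j$ be their normalized images under $Q_j$. For small $z=(u,v)\in\R^2$, consider the cross-sections
\[
\phi_j(z)=\exp_{x_j}\big(|Y(x_j)|\,(u\,n^s_j+v\,n^u_j)\big).
\]
Let $g_j$ be the backward holonomy between consecutive sections, so that $\phi_{j-1}(g_j(z))=Y_{-\tau_j(z)}(\phi_j(z))$, with $g_j(0)=0$ and $\tau_j(0)=1$. Its derivative at $0$ is
\[
J_j=\operatorname{diag}(a_{j-1}/a_j,\ b_{j-1}/b_j),\qquad\text{and }\|J_j\|=a_{j-1}/a_j\text{ by (i)}.
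\]

In the chart $\xi\mapsto\exp_y(|Y(y)|\xi)$, the field $Y$ has unit length at the origin, and its $C^2$ norm on a fixed ball is bounded independently of $y\in M^*$. Since $|Y|$ changes by a bounded factor in unit time, the maps $Y_{-1}$ between such charts are also uniformly $C^2$. The implicit function theorem then gives $K\ge1$ and $\rho>0$, independent of $x$ and $j$, such that $\|J_j^{\pm1}\|\le K$ and, for $|z|<\rho$,
\[
|\tau_j(z)-1|\le K|z|,\qquad
\|Dg_j(z)-J_j\|\le K|z|\,\|J_j\|,\qquad
|g_j(z)-J_jz|\le K|z|^2 .
\]
Decrease $\rho$ so that $e^{K\rho}\le\frac32$. Decrease it further so that, in the chart at $x_j$, the map $(z,s)\mapsto Y_s(\phi_j(z))$ is a uniformly bi-Lipschitz embedding of $\{|z|<\rho,\ |s|<\rho\}$, on whose image $|Y|$ is comparable to $|Y(x_j)|$.

Let $\Omega$ be the open set of points $z_k\in\R^2$ whose iterates $z_{j-1}=g_j(z_j)$, $j=k,\dots,1$, are defined and satisfy $\sum_{j=0}^k|z_j|<\rho$. Put $\delta=\min\{\rho/8,\,1/(8K^2)\}$.

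\smallskip
\emph{Step 1. For each $|v|\le\delta$ there is a point $z_k=(u,v)\in\Omega$ with $\sum_j|z_j|\le4\delta$.}

Write $g_i(z)-J_iz=(r_i(z),r_i'(z))$. On the compact convex set of sequences $(z_j)_{0\le j\le k}$ with $|z_j|\le2\delta\,b_j/b_k$, consider the continuous map $(z_j)\mapsto(u_j,v_j)$ given by
\[
u_j=-\sum_{1\le i\le j}\frac{a_j}{a_{i-1}}\,r_i(z_i),\qquad
v_j=\frac{b_j}{b_k}\,v+\sum_{j<i\le k}\frac{b_j}{b_{i-1}}\,r'_i(z_i).
\]
By (i), $a_j/a_{i-1}\le b_j/b_{i-1}$ for $i\le j$. Hence the $i$-th term, in either sum, has modulus at most
\[
\frac{b_j}{b_{i-1}}\,K\Big(2\delta\frac{b_i}{b_k}\Big)^2\le4K^2\delta^2\,\frac{b_j}{b_k}\,\frac{b_i}{b_k}.
\]
By \eqref{rec}, $\sum_ib_i/b_k\le2$. Thus $|u_j|+|v_j|\le(\delta+8K^2\delta^2)b_j/b_k\le2\delta\,b_j/b_k$, and Brouwer's theorem provides a fixed point. The formulas show that it satisfies $z_{j-1}=g_j(z_j)$ and $v_k=v$.

\smallskip
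\emph{Step 2. If $z_k$ is as in Step 1 and $|z_k'-z_k|\le\delta a_k/A_k$, then $z_k'\in\Omega$.}

We show by downward induction that $d_j=|z'_j-z_j|\le2\delta a_j/A_k$. If this holds for the indices $j,\dots,k$, then $\sum_{i\ge j}(|z_i|+d_i)\le6\delta<\rho$. So $z'_{j-1}$ is defined, and the mean value inequality gives
\[
d_{j-1}\le d_k\prod_{i=j}^k\|J_i\|\big(1+K(|z_i|+d_i)\big)
\le\delta\,\frac{a_k}{A_k}\,\frac{a_{j-1}}{a_k}\,e^{K\rho}\le2\delta\,\frac{a_{j-1}}{A_k}.
\]
This completes the induction, and $\sum_j|z'_j|\le6\delta<\rho$.

\smallskip
\emph{Step 3. The set $B_k=\{Y_s(\phi_k(z)):z\in\Omega,\ |s|<\rho\}$ has the required properties.}

By Steps 1 and 2 and Fubini's theorem, $\Omega$ has area at least $4\delta^2a_k/A_k$. Since $|Y(x_k)|$ is bounded below, the volume bound follows.

Let $w=Y_s(\phi_k(z_k))\in B_k$. Then $\phi_{k-i}(z_{k-i})=Y_{-t}(w)$ for some $t$ with $|t-i|\le\rho+K\rho$. This gives the first estimate in \eqref{dist}. It also shows that $\|Q_{-i}(w)\|$ is uniformly comparable to the norm of
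\[
G=Dg_{k-i+1}(z_{k-i+1})\cdots Dg_k(z_k),
\]
because the derivative of a holonomy is the linear Poincar\'e flow read in the sections. The product $J=J_{k-i+1}\cdots J_k$ has norm $a_{k-i}/a_k$, which is the product of the norms of its factors. Expanding $G$ therefore gives $\|G-J\|\le(e^{K\rho}-1)\|J\|\le\frac12\|J\|$, and the second estimate follows.
\end{proof}

\begin{theorem}\label{key}
Let $\Lambda$ be an admissible set of a $C^2$ flow $Y$. If $\mu$ is a regular ergodic measure on $\Lambda$ whose support contains a singularity, then $\chi^s(\mu)<0$.
\end{theorem}

\begin{proof}
Let $c,H,K$ be the constants above; recall that $a_j\le Ka_{j-1}$. Choose, in this order, an integer $m_0$, a number $\Theta$ and an integer $h\ge m_0$ with
\[
2^{m_0}>H^2,\qquad \Theta=4\exp\big(2(1+K)m_0/c\big),\qquad 4^{-h}H^2(1+K)^2\Theta^2\le1 .
\]
Take $\eta>0$ such that every $y\in\Lambda$ with $|Y(y)|\le\eta$ has $Y_{-i}(y)\in V$ for $1\le i\le h$.

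The support of $\mu$ contains a branch of the unstable manifold of a singularity. Take a point of this branch very near the singularity. By (iii), it has a neighborhood $W$ on which $|Y|$ varies by a factor less than $2$ and
\begin{equation}\label{W}
0<H^2|Y(y)|<\eta,\qquad |Y(Y_i(y))|>2^i|Y(y)|\quad(1\le i\le h).
\end{equation}
Note that $\mu(W)>0$. Fix $x\in W\cap\Lambda$ and let
\[
R=\{m\ge m_0:\ |Y(x_m)|\le H^2|Y(x)|\}.
\]
By \eqref{W}, each $m\in R$ exceeds $h$, and $x_{m-h},\dots,x_{m-1}\in V$. So (ii) gives
\begin{equation}\label{dip}
a_m\le4^{-h}a_{m-h},\qquad\forall m\in R.
\end{equation}

We claim that $A_n\le\Theta$ for all $n$. Otherwise let $n$ be the least integer with $A_n>\Theta$, so that $A_n\le(1+K)\Theta$. Call a record $l\le n$ \emph{bad} if $B_l$ meets $B_k$ for some record $k\le l-m_0$, and \emph{good} otherwise.

Let $l$ be bad, take $w\in B_k\cap B_l$ with $k$ as above, and put $m=l-k$. Apply \eqref{dist} with $i=k$, once for $B_k$ and once for $B_l$:
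\[
H^{-1}|Y(x_m)|\le|Y(Y_{-k}(w))|\le H|Y(x)|,\qquad
\frac{H^{-1}}{a_k}\le\|Q_{-k}(w)\|\le\frac{Ha_m}{a_l}.
\]
Hence $m\in R$ and $a_l\le H^2a_ma_k$. The pair $(m,k)$ determines $l$, so by \eqref{dip}
\begin{equation}\label{bad}
\sum_{l\text{ bad}}a_l\le H^2A_n\sum_{m\in R,\ m\le n}a_m\le4^{-h}H^2A_n^2\le1 .
\end{equation}

On the other hand, no point of $M$ lies in more than $m_0$ of the sets $B_k$ with $k$ good. As $\m(M)=1$, Lemma \ref{box} gives
\begin{equation}\label{good}
\sum_{k\text{ good}}a_k/A_k\le m_0/c .
\end{equation}
Put $s_k=2+\sum_{l\le k,\ l\text{ good}}a_l$. By \eqref{sumrec} and \eqref{bad}, $A_k\le2s_k$ for $k\le n$. If $k$ is good, then
\[
\log\frac{s_k}{s_{k-1}}\le\frac{a_k}{s_{k-1}}\le\frac{2a_k}{A_{k-1}}\le2(1+K)\frac{a_k}{A_k},
\]
and otherwise $s_k=s_{k-1}$. Summing and using \eqref{good}, we get $A_n\le2s_n\le\Theta$. This contradiction proves the claim.

Now suppose that $x_m\in W$ with $m\ge1$. Then $|Y(x_m)|<2|Y(x)|$, so $m>h$ by \eqref{W}, and $m\in R$. By \eqref{dip} and the claim, $a_m\le4^{-h}\Theta\le\frac12$. Thus each return to $W$ under $Y_1$ contracts $N^s$ by at least a factor $2$ for $Q$. For $\mu$-almost every $x\in W$ these returns have positive frequency, by Birkhoff's theorem. At the return times $Q$ and $P$ differ by a factor at most $2$, so $\chi^s(\mu)<0$.
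\end{proof}

Negative exponents yield partial hyperbolicity by a standard argument (compare \cite{CY2}). We use the fact \cite{SS} that a continuous subadditive cocycle over a compact set is uniformly negative at large times if its growth rate is negative for every ergodic measure.

\begin{lemma}\label{crit}
Let $\Lambda$ be an admissible set of a $C^1$ flow $Y$. If $\chi^s(\mu)<0$ for every regular ergodic measure $\mu$ on $\Lambda$, then $\Lambda$ is partially hyperbolic.
\end{lemma}

\begin{proof}
For $\ell\in\widehat\Lambda$ over $x$, let $F_\ell\subset T_xM$ be the plane projecting onto $N^u_\ell$. Over a singularity $\sigma$ it equals $E^{cu}_\sigma$ for every $\ell$, by Lemma \ref{robust}. So $F$ is a continuous invariant plane field on $\Lambda$.

For a regular ergodic measure, the exponent on $TM/F$ is $\chi^s$, and those on $F$ are $0$ and $\chi^u$. For a singularity they are $\lambda_1$, and $\lambda_2,\lambda_3$. In both cases the first is negative and smaller than the other two. Hence, for some $T>0$ and all $x\in\Lambda$,
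\[
\|DY_T|(T_xM/F_x)\|\cdot\max\{1,\|(DY_T|F_x)^{-1}\|\}\le\tfrac12 .
\]
It follows that $DY_{-T}$ acts as a contraction on the continuous line fields transverse to $F$, viewed as graphs over $F^\perp$. Its unique fixed point $E$ is invariant under the flow, and the action on $E$ is conjugate to that on $TM/F$. So $E\oplus F$ is the required splitting.
\end{proof}

The next lemma is of a known type (see \cite{MPP}, \cite{LGW}); we include a proof.

\begin{lemma}\label{adm}
If $X$ is generic, then every nontrivial LPF-dominated class $C$ containing a singularity of index $2$ is admissible.
\end{lemma}

\begin{proof}
Let $\sigma\in C$ have index $2$. By (G3), $W^u(\sigma)\subset C$, so the unstable eigenline $\ell$ belongs to $\widetilde C$. Domination on $T_\sigma M/\ell$ gives \eqref{eig}.

Suppose that $z\in C\cap W^{ss}(\sigma)$, $z\ne\sigma$. Take $w_n\to\sigma$ such that $X(w_n)/|X(w_n)|$ tends to a positive multiple of $u=\pm e_1+e_3$. By Lemma \ref{cone}, for a suitable sign the negative orbits of $w_n$ accumulate on $z$. Fix $p\in W^u(\sigma)^*$. By (G1), $z\notin W^u(\sigma)$, and by (G3) the positive orbit of $p$ accumulates on $z$.

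Apply (T2), with $\Delta$ disjoint from a neighborhood of $\sigma$ and from the negative orbit of $p$. For arbitrarily large $n$, we obtain flows $Y$ arbitrarily close to $X$ with $w_n\in W^u_Y(\sigma)$ and $Y(w_n)=X(w_n)$. By (G6b), the line $\ell=\R u$ belongs to $\widetilde C$.

Let $\Pi$ be the span of $e_1,e_3$. The norm of $P_t$ on $\Pi/\ell$ is of order $e^{\lambda_1t}$ as $t\to+\infty$, and of order $e^{\lambda_3t}$ as $t\to-\infty$. On $e_2$ it is of order $e^{\lambda_2t}$. So $\|P_t|(\Pi/\ell)\|/\|P_t(\ell)\|\to0$ in both time directions. The first limit forces $\Pi/\ell=N^s_\ell$ and the second forces $\Pi/\ell=N^u_\ell$, which is impossible. Hence $W^{ss}(\sigma)\cap C=\{\sigma\}$.

If $C$ also contained a singularity $\sigma'$ of index $1$, the same argument for $-X$ would show that $C$ meets the strong unstable curve of $\sigma'$ only at $\sigma'$. But $C$ is Lyapunov stable, so it contains $W^u(\sigma')$. Thus all singularities in $C$ have index $2$.
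\end{proof}

\begin{proof}[Proof of Theorem B]
Let $X$ be generic, and let $C(\sigma)$ be a class as in the statement. By Lemmas \ref{adm} and \ref{robust}, $C(\sigma_Y)$ is admissible for every $Y$ close to $X$. Take such a $Y$ that is $C^2$ and Kupka--Smale, and let $\mu$ be a regular ergodic measure on $C(\sigma_Y)$.

If $\supp\mu$ contains a singularity, then $\chi^s(\mu)<0$ by Theorem \ref{key}. Suppose it does not. Sinks, sources and normally hyperbolic tori are attracting or repelling, so none of them meets $C(\sigma_Y)$. By (T1), $\supp\mu$ is hyperbolic, and since it is not a source, $\chi^s(\mu)<0$ again.

By Lemma \ref{crit}, $C(\sigma_Y)$ is partially hyperbolic. Such flows $Y$ accumulate on $X$, so (G6c) finishes the proof.
\end{proof}

Two more lemmas are needed for Theorem A. Let $X$ be generic with finitely many sinks. By (G6a), the periodic sinks of nearby flows are the continuations of those of $X$, and so have bounded periods. Therefore (T4) gives $\epsilon,T>0$ such that, for every periodic orbit $\gamma$ of period at least $T$ of a nearby flow:
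\begin{enumerate}
\item[$(**)$] $\chi^u(\gamma)\ge\epsilon$, and if $\gamma$ has mean divergence at most $\epsilon$, then it is LPF-dominated with constant $T$.
\end{enumerate}

Let $D$ be the union of all the limits $L$ in $(*)$ obtained from periodic orbits of mean divergence at most $\epsilon$. It is compact by a diagonal argument, and LPF-dominated by $(**)$. By $(*)$, it lies in the union of the nontrivial classes and contains the class of each of its singularities.

For a measure $\mu$ of a flow $Y$, put
\[
\kappa(\mu)=\inf_{t>0}\frac1t\int\log\|{\wedge^2}DY_t\|\,d\mu .
\]
This is upper semicontinuous in $(Y,\mu)$. For ergodic $\mu$ it is the sum of the two largest exponents of the tangent flow. In the regular case it equals $\chi^u+\max\{0,\chi^s\}$, so it is positive exactly when $\chi^u$ is.

\begin{lemma}\label{diss}
Let $X$ be generic with finitely many sinks, and let $\mu$ be an ergodic measure on a nontrivial class $C$. Then $\kappa(\mu)>0$. If moreover $\int\di X\,d\mu\le0$, then $C\subset D$.
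\end{lemma}

\begin{proof}
If $\mu$ is periodic, it is a saddle and $\kappa(\mu)>0$. Otherwise, we claim that $\mu$ is a weak$^*$ limit of periodic orbits $\gamma_n$ of flows $Y^n\to X$, with periods tending to infinity.

For regular $\mu$ this is (T3). If $\mu=\delta_\sigma$, we may assume for this claim that $\sigma$ has index $2$, reversing time if necessary. The class contains a point $z\in W^s(\sigma)^*$, on which $W^u(\sigma)$ accumulates by (G3). Using (T2) at $z$, we create a homoclinic loop of $\sigma$ for a flow arbitrarily close to $X$. Orbits starting just off the loop, on the appropriate side of $W^s_{loc}(\sigma)$, pass by $\sigma$ and return arbitrarily near their starting points. Closing them by a small push in a fixed flow box gives periodic orbits that spend an arbitrarily large proportion of their time near $\sigma$. This proves the claim. By $(**)$ and semicontinuity, $\kappa(\mu)\ge\epsilon$.

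Now assume that $\int\di X\,d\mu\le0$. If $\mu$ is not periodic, a Hausdorff limit $L$ of the orbits $\gamma_n$ satisfies $\supp\mu\subset L\subset D$. If $\supp\mu$ contains a singularity, then $C=L\subset D$ by $(*)$.

In the remaining cases $\supp\mu$ is hyperbolic, by (G1) or (G4). By the shadowing lemma, $C$ contains a periodic saddle $\gamma$ of mean divergence less than $\epsilon$. Each transverse homoclinic point of $\gamma$ is a limit of points of long periodic orbits spending almost all their time near $\gamma$, so it lies in $D$. These points are dense in $C$ by (G2).
\end{proof}

The last lemma is the density point argument of Bowen and Ruelle \cite{BR}, made generic by semicontinuity (compare \cite{AAPP}, \cite{AMS}). A set that is partially hyperbolic for $-X$ has one-dimensional strong unstable leaves for $X$, which vary continuously. We call a subset \emph{saturated} if it is nonempty, compact and invariant, and contains the strong unstable leaf of each of its points.

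\begin{lemma}\label{vol}
Let $X$ be generic, and let $\Lambda$ be partially hyperbolic for $-X$. If $\m(W^s(\Lambda))>0$, then $\Lambda$ has a saturated subset.
\end{lemma}

\begin{proof}
Fix $T>0$, a neighborhood $U_0$ of $\Lambda$, and a narrow cone field on $U_0$ around the strong unstable bundle. Choose them so that, for $Y$ close to $X$, the map $f=Y_T$ preserves the cones and expands their vectors by a factor at least $2$ while orbits stay in $U_0$. Fix $\rho>0$ much smaller than the distance from $\Lambda$ to $M\setminus U_0$.

Let $U$ be a small neighborhood of $\Lambda$ as in (G6d). Then $\m(S_X(U))>0$, and so $\m(S_Y(U))>0$ for $C^2$ flows $Y$ arbitrarily close to $X$. By Fubini's theorem, some $C^2$ arc $I$ tangent to the cones contains a density point $x$ of $I\cap S_Y(U)$. For large $n$, let $I_n\subset f^n(I)$ be the arc of length $2\rho$ centered at $f^n(x)$.

The arcs $f^{-j}(I_n)$, $0\le j\le n$, shrink exponentially. They have uniformly bounded curvature, because the cone direction is expanded and dominating. So $f^n$ has distortion bounded independently of $n$ on $f^{-n}(I_n)$, and the proportion of $I_n$ covered by $f^n(S_Y(U))$ tends to $1$. Hence a limit of the arcs $I_n$ is a strong unstable arc of $Y$, of length $2\rho$, whose whole orbit stays in $U$.

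Letting $U$ shrink to $\Lambda$ and $Y\to X$, we get a strong unstable arc of $X$ inside $\Lambda$. If $y$ is an interior point of this arc, every point of $\omega(y)$ has its entire leaf in $\Lambda$. The set of all points with this property is saturated.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $X$ be generic with finitely many sinks.

Suppose first that $\sigma\in D$ has index $2$. Then $C(\sigma)\subset D$ is nontrivial and LPF-dominated, so it has a partially hyperbolic splitting $E\oplus F$ by Theorem B. For each ergodic measure $\mu$ on $C(\sigma)$, the area on $F$ grows at the rate $\kappa(\mu)$, which is positive by Lemma \ref{diss}. So the area on $F$ is uniformly expanded. By (G3) and (G5), $C(\sigma)$ is a singular-hyperbolic attractor.

Remove these finitely many attractors from $D$ and call the remainder $D'$. It is compact, since an attractor is open in the chain recurrent set. Every singularity $\sigma\in D'$ has index $1$, and $C(\sigma)\subset D$ is admissible for $-X$ by Lemma \ref{adm}. A chain recurrent point of $W^u(\sigma)$ belongs to $C(\sigma)$, so $D'$ itself is admissible for $-X$. By Lemma \ref{diss}, $\chi^u>0$ for every regular ergodic measure on $D'$. Lemma \ref{crit}, applied to $-X$, shows that $D'$ is partially hyperbolic for $-X$.

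We claim that every saturated set $\Sigma\subset D'$ contains a hyperbolic attractor. By admissibility, the strong unstable leaf of a singularity is not contained in $D'$, so $\Sigma$ has no singularities. By (G4), every ergodic measure on $\Sigma$ has hyperbolic support, and this support is not a source. So $\chi^s<0<\chi^u$ for all these measures, and $\Sigma$ is hyperbolic. A hyperbolic set that contains its unstable manifolds is attracting, and by Smale's spectral decomposition it contains a hyperbolic attractor. The claim is proved.

It follows that $D'$ contains only finitely many hyperbolic attractors. Indeed, each of them is saturated, and so is a Hausdorff limit of distinct ones. By the claim, such a limit would contain an attractor, whose open basin would then meet infinitely many other attractors. This is impossible.

Remove these hyperbolic attractors from $D'$ too. What remains is a compact invariant set $D''$, which has no saturated subset by the claim. By Lemma \ref{vol},
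\[
\m(W^s(D''))=0 .
\]

Finally, $\int|\det DX_n|\,d\m=1$ for every $n$. By Markov's inequality and the Borel--Cantelli lemma, almost every $x$ satisfies
\[
\int_0^n\di X(X_t(x))\,dt=\log|\det DX_n(x)|\le2\log n
\]
for all large $n$. Any limit of the measures $\frac1n\int_0^n\delta_{X_t(x)}\,dt$ then has nonpositive mean divergence, and so does one of its ergodic components. By Lemma \ref{diss}, the class containing $\omega(x)$ is a critical orbit or lies in $D$.

There are countably many critical orbits, and those that are not sinks have basins of zero volume. If $\omega(x)\subset D$, then by connectedness $\omega(x)$ lies in $D''$ or in one of the attractors we removed. Hence almost every point is in the basin of a sink or of one of these finitely many hyperbolic or singular-hyperbolic attractors.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAPP} J. F. Alves, V. Ara\'ujo, M. J. Pacifico, V. Pinheiro, \emph{On the volume of singular-hyperbolic sets}, Dyn. Syst. 22 (2007).

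\bibitem{A} A. Araujo, \emph{Exist\^encia de atratores hiperb\'olicos para difeomorfismos de superf\'{\i}cies}, Thesis, IMPA, 1987.

\bibitem{AMS} A. Arbieto, C. A. Morales, B. Santiago, \emph{On Araujo's theorem for flows}, arXiv:1307.5796.

\bibitem{ARS} A. Arbieto, A. Rojas, B. Santiago, \emph{Existence of attractors, homoclinic tangencies and singular-hyperbolicity for flows}, arXiv:1308.1734.

\bibitem{ARH} A. Arroyo, F. Rodriguez Hertz, \emph{Homoclinic bifurcations and uniform hyperbolicity for three-dimensional flows}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 20 (2003).

\bibitem{BC} C. Bonatti, S. Crovisier, \emph{R\'ecurrence et g\'en\'ericit\'e}, Invent. Math. 158 (2004).

\bibitem{BGY} C. Bonatti, S. Gan, D. Yang, \emph{Dominated chain recurrent class with singularities}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 14 (2015); arXiv:1106.3905.

\bibitem{BGV} C. Bonatti, N. Gourmelon, T. Vivier, \emph{Perturbations of the derivative along periodic orbits}, Ergodic Theory Dynam. Systems 26 (2006).

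\bibitem{BR} R. Bowen, D. Ruelle, \emph{The ergodic theory of Axiom A flows}, Invent. Math. 29 (1975).

\bibitem{CY1} S. Crovisier, D. Yang, \emph{On the density of singular hyperbolic three-dimensional vector fields: a conjecture of Palis}, arXiv:1404.5130.

\bibitem{CY2} S. Crovisier, D. Yang, \emph{Homoclinic tangencies and singular hyperbolicity for three-dimensional vector fields}, arXiv:1702.05994.

\bibitem{CY3} S. Crovisier, D. Yang, \emph{Robust transitivity of singular hyperbolic attractors}, Math. Z. 298 (2021); arXiv:2001.07293.

\bibitem{GY} S. Gan, D. Yang, \emph{Morse--Smale systems and horseshoes for three dimensional singular flows}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018); arXiv:1302.0946.

\bibitem{H} S. Hayashi, \emph{Connecting invariant manifolds and the solution of the $C^1$ stability and $\Omega$-stability conjectures for flows}, Ann. of Math. 145 (1997).

\bibitem{LGW} M. Li, S. Gan, L. Wen, \emph{Robustly transitive singular sets via approach of an extended linear Poincar\'e flow}, Discrete Contin. Dyn. Syst. 13 (2005).

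\bibitem{Ma1} R. Ma\~n\'e, \emph{An ergodic closing lemma}, Ann. of Math. 116 (1982).

\bibitem{Ma2} R. Ma\~n\'e, \emph{Hyperbolicity, sinks and measure in one-dimensional dynamics}, Comm. Math. Phys. 100 (1985).

\bibitem{Mo} C. A. Morales, \emph{Existence of attractors for three-dimensional flows}, arXiv:1405.5069.

\bibitem{MP} C. A. Morales, M. J. Pacifico, \emph{A dichotomy for three-dimensional vector fields}, Ergodic Theory Dynam. Systems 23 (2003).

\bibitem{MPP} C. A. Morales, M. J. Pacifico, E. R. Pujals, \emph{Robust transitive singular sets for 3-flows are partially hyperbolic attractors or repellers}, Ann. of Math. 160 (2004).

\bibitem{PS} E. R. Pujals, M. Sambarino, \emph{Homoclinic tangencies and hyperbolicity for surface diffeomorphisms}, Ann. of Math. 151 (2000).

\bibitem{Sc} A. J. Schwartz, \emph{A generalization of a Poincar\'e--Bendixson theorem to closed two-dimensional manifolds}, Amer. J. Math. 85 (1963).

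\bibitem{SS} R. Sturman, J. Stark, \emph{Semi-uniform ergodic theorems and applications to forced systems}, Nonlinearity 13 (2000).

\bibitem{W} L. Wen, \emph{On the $C^1$ stability conjecture for flows}, J. Differential Equations 129 (1996).

\bibitem{WX} L. Wen, Z. Xia, \emph{$C^1$ connecting lemmas}, Trans. Amer. Math. Soc. 352 (2000).

\end{thebibliography}

\end{document}
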